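\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Ainf}{A_{\operatorname{inf}}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
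\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ur}{ur}
\DeclareMathOperator{\diag}{diag}

\title[Obvious crystalline lifts]{The exact range of obvious crystalline lifts with controlled Hodge--Tate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\Q_p$ be finite and suppose $\rhobar\colon G_K\to\GL_n(\overline{\F}_p)$ has a crystalline lift. Does it have a lift of the same weights which is a successive extension of unramified inductions of crystalline characters? Such lifts are potentially diagonalisable, and Bartlett produced them for cyclotomic-free $\rhobar$ when $K=\Q_p$, $n\le 5$ and the weights lie in $[0,p]$. For $K=\Q_p$ and $p$ odd we determine all Hodge types, of any dimension and size, for which the answer is always yes. We do the same for regular types in $[0,p]$ over any unramified $K$. For arbitrary $K$ and $p$, the answer is yes in every pseudo-Barsotti--Tate type if and only if $n\le 2$ or $(n-1)[K:\Q_p]\le 4$. No hypothesis is made on $\rhobar$.
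\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite extension $K/\Q_p$. To apply the change of weight theorems of \cite{BLGGT} to Serre's conjecture one needs potentially diagonalisable lifts, with prescribed Hodge--Tate weights, of a given $\rhobar\colon G_K\to\GL_n(\overline{\F}_p)$. The simplest candidates are the obvious lifts. Following \cite{B18b} and \cite{GHS}, a crystalline lattice is \emph{obvious} if it has a $G_K$-stable filtration whose graded pieces are lattices in representations $\Ind_L^K\chi$, with $L/K$ unramified and $\chi$ a crystalline character. Obvious lattices are potentially diagonalisable \cite[\S7]{B18b}.

A \emph{Hodge type} $\mu$ assigns a multiset $\mu_\kappa$ of $n$ integers to each embedding $\kappa\colon K\to\overline{\Q}_p$. It is \emph{regular} if no $\mu_\kappa$ has a repeated element. It is \emph{pseudo-Barsotti--Tate} if, among the $\kappa$ above any given embedding of the residue field, one has $\mu_\kappa\subset[0,p]$ and the others have $\mu_\kappa\subset[0,1]$. For unramified $K$ this just says that all weights lie in $[0,p]$. We say $\mu$ \emph{has enough obvious lifts} if every $\rhobar$ with a crystalline lift of type $\mu$ has an obvious lift of type $\mu$.

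\begin{question}
Which Hodge types have enough obvious lifts?
\end{question}

Regular pseudo-Barsotti--Tate types of dimension two do, by Gee--Liu--Savitt \cite{GLS14,GLS15} and Wang \cite{Wang}. For weights in $[0,p]$ and cyclotomic-free $\rhobar$, Bartlett \cite{B18b} constructed obvious lifts when $K=\Q_p$ and $n\le5$. Extending work of Gao \cite{Gao}, he also did so when $K$ is unramified and $\rhobar$ is triangular. Potential diagonalisability itself is known more widely: for unramified $K$ and weights in $[0,p-1]$ \cite{GL}, for pseudo-Barsotti--Tate types under cyclotomic-freeness hypotheses \cite{B20,B23}, and for weights $(2,1,0)$ when $p\ge5$ \cite{BLL}. Those arguments pass to an extension of $K$, and they leave the question above open.

Our first theorem removes cyclotomic-freeness from the main theorem of \cite{B18b}, extends it to every $K$, and gives the optimal bound on $n$.

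\begin{theoremA}\label{thmA}
Let $p$ and $K$ be arbitrary. Every pseudo-Barsotti--Tate type of dimension $n$ has enough obvious lifts if and only if
$$
n\le 2\qquad\text{or}\qquad (n-1)[K:\Q_p]\le 4 .
$$
\end{theoremA}

So for obvious lifts the bound $n\le5$ of \cite{B18b} is not an artefact of the method. Over $\Q_p$, some extension of a character by a five-dimensional irreducible representation has a crystalline lift of weights $\{0,0,0,1,p,p\}$ and no obvious one. Nevertheless, many types of every dimension have enough obvious lifts, and over $\Q_p$ we can list them all.

\begin{theoremA}\label{thmB}
Let $K=\Q_p$ with $p$ odd, and let $\mu$ be any multiset of $n$ integers, translated so that its least element is $0$. Then $\mu$ has enough obvious lifts if and only if $\mu\subset[0,p]$ and at least one of the following holds.
\begin{enumerate}
\item $n\le5$.
\item $\mu$ has no sub-multiset of the form $\{a,a+1,0,p\}$.
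\item $\mu=\{0,\dots,0,1,p\}$ or $\mu=\{0,p-1,p,\dots,p\}$.
\end{enumerate}
\end{theoremA}

Now let $K$ be unramified of degree $f$. Number its embeddings by $\Z/f$ so that $\kappa_{j-1}=\kappa_j\circ\varphi$, and write $\mu_j=\mu_{\kappa_j}$. For $1\le\ell\le f$, a \emph{string of length $\ell$} in $\mu$ consists of pairs
$$
\{a,a+1\}\subset\mu_j,\qquad \{c_i,c_i+p-1\}\subset\mu_{j+i}\quad(0<i<\ell),\qquad \{0,p\}\subset\mu_{j+\ell}.
$$
When $\ell=f$ we require $\mu_j$ to contain the whole multiset $\{a,a+1,0,p\}$.

\begin{theoremA}\label{thmC}
Let $K$ be unramified of degree $f$, let $p$ be arbitrary, and let $\mu$ have weights in $[0,p]$. Then $\mu$ has enough obvious lifts unless $(n-1)f\ge5$ and $\mu$ contains a string of length at most $f+n-5$. If $\mu$ is regular and both these conditions hold, then $\mu$ does not have enough obvious lifts.
\end{theoremA}

For $K\ne\Q_p$ or $p=2$ we do not classify the remaining individual types, namely the irregular ones containing such a string, those with larger weights, and those over ramified fields. We also stress that our negative results concern obvious lifts. They are not counterexamples to potential diagonalisability.

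We now describe the proofs. As in \cite{B18b}, we lift the reduction of a Breuil--Kisin module along a composition series. In the ramified case we use the chains of lattices of \cite{GLS15,B23}. To control the action of $G_K$ without cyclotomic-freeness we lift the monodromy operator as well. Its integrality goes back to \cite{GLS14} (see also \cite[\S20]{B23b}), and it is used for a similar purpose, for weights less than $p$, in \cite{BLL}. We overcome the obstruction to lifting by varying unramified parts. This is familiar in dimension two, and our dimension count is in the spirit of \cite{EG}.

The real difficulty is that irreducible modules need not be induced, as the example of \cite[\S6.4]{B18a} shows. By an idea of Chen--Nie \cite{CN}, also used in \cite{BGK}, each of them degenerates to an induced module. An induced module is described by a cyclic word of base $p$ digits, in which the digit $p$ is allowed. We show that non-induced modules arise from \emph{inversions}, where the lexicographic and numerical orders on the shifts of this word disagree. An inversion gives a one-parameter family of lattices, and hence a family of spaces of extension classes. When these spaces move, they sweep out one dimension more than the obvious lifts can reach.

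Section~\ref{secBK} describes crystalline lattices of pseudo-Barsotti--Tate type by a fixed point equation, and Section~\ref{seclift} solves it for block triangular matrices. Section~\ref{secirr} treats irreducible modules. Section~\ref{secobs} constructs representations without obvious lifts. The theorems are deduced in Section~\ref{secproofs}.

\section{Breuil--Kisin modules}\label{secBK}

\subsection{Notation}\label{notation}
Let $K$ have residue field $k$ of order $q=p^f$, ramification degree $e$, and degree $d=ef$. Fix a uniformiser $\pi$ with Eisenstein polynomial $E\in\fS=W(k)[[u]]$. A choice of $p$-power roots of $\pi$ gives a field $K_\infty$ and an embedding $\fS\to\Ainf=W(\cO_{C^\flat})$, $u\mapsto[\pi^\flat]$. The cyclotomic character has Hodge--Tate weight $-1$.

Coefficients lie in the ring of integers $\cO$ of a finite extension of $\Q_p$, with uniformiser $\varpi$ and residue field $\F$. We enlarge $\cO$ without comment, and irreducible means absolutely irreducible. For a lattice $T$ put $\overline T=T/\varpi T$.

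Write $\fS\otimes_{\Z_p}\cO=\prod_{i\in\Z/f}\cO[[u]]$, so that $\varphi$ carries the factor $i-1$ to the factor $i$ by $u\mapsto u^p$. Number the embeddings $\kappa_j$ of $K$ by $j\in\Z/d$, so that those with $(i-1)e<j\le ie$ lie over the factor $i$. Put
$$
\pi_j=\kappa_j(\pi),\qquad t_j=u-\pi_j,\qquad
p_j=\begin{cases}p& j\equiv1\bmod e,\\ 1&\text{otherwise.}\end{cases}
$$
In the factor $i$ we have $E=\prod_{(i-1)e<j\le ie}t_j$. Except in Subsection~\ref{large}, all types are pseudo-Barsotti--Tate, and the numbering is chosen so that $\mu_j\subset[0,p_j]$.

We use the following results of Kisin \cite{Kis06}, normalised as in \cite[\S3]{B18b}. Here $T(M)=(M\otimes_\fS W(C^\flat))^{\varphi=1}$, which is exact in $M$.
\begin{itemize}
\item[(K1)] A crystalline $\cO$-lattice $T$ with non-negative weights has a unique Breuil--Kisin module $M(T)$, free over $\fS\otimes\cO$, with $T(M(T))=T|_{G_{K_\infty}}$. It is functorial in $T$. Over $\cO[\frac1p][[t_j]]$ its Frobenius has elementary divisors $t_j^w$, where $w$ runs over the $\kappa_j$-weights. Restriction to $G_{K_\infty}$ is fully faithful on crystalline representations.
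\item[(K2)] Let $\cO^{\rm rig}$ be the ring of functions on the open unit disc, and let $\lambda=\prod_{a\ge0}\varphi^a(E/E(0))$. Let $M$ be a free Breuil--Kisin module of finite height. Suppose $M\otimes\cO^{\rm rig}$ has a differential operator $N_\nabla$ over $-u\lambda\frac{d}{du}$ which vanishes modulo $u$ and satisfies $N_\nabla\varphi=\frac{pE}{E(0)}\varphi N_\nabla$. Then $T(M)[\frac1p]$ extends to a crystalline representation.
\end{itemize}
Finally, $G_K$ and $G_{K_\infty}$ have the same tame quotient. Hence they have the same irreducible mod $p$ representations, and restriction is fully faithful on tame ones \cite[\S2.2]{B18b}.

\subsection{Frames and chains}
For a $\varpi$-adically complete $\cO$-algebra $R$ put
$$
\cS_j(R)=\GL_n(R[[u]])\,t_j^{\mu_j}\,\GL_n(R).
$$
Here $t_j^{\mu_j}$ is the diagonal matrix given by any ordering of $\mu_j$. A \emph{frame} of type $\mu$ over $R$ is a tuple $(C_j)\in\prod_j\cS_j(R)$. A \emph{factorisation} of $C_j$ is an expression $At_j^{\mu_j}H$ with $A\in\GL_n(R[[u]])$ and $H\in\GL_n(R)$. Let $P_j\subset\GL_n$ be the parabolic subgroup of constant matrices $h$ for which $t_j^{\mu_j}ht_j^{-\mu_j}$ is integral.

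\begin{lemma}\label{frames}
\begin{enumerate}
\item If $p_j=1$ or $\varpi R=0$, then $\cS_j(R)$ is stable under right multiplication by $\GL_n(R[[u^{p_j}]])$.
\item If $R\to R'$ is a surjection of local rings and $C\in\cS_j(R)$, then every factorisation of the image of $C$ lifts to one of $C$.
\item If $C\in\cS_j(\F)$ is block upper triangular then, for some ordering of $\mu_j$, it has a factorisation with $A$ and $H$ block upper triangular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Such a matrix is a product of a constant matrix and one of the form $1+t_j^{p_j}X$. Conjugating the latter by $t_j^{\mu_j}H$ gives an integral matrix with unit determinant.

(2) The right-hand factors of two factorisations differ by an element of $P_j$, and every element of $P_j$ can be absorbed in this way. Now use that $P_j(R)\to P_j(R')$ is onto.

(3) By the Bruhat decomposition $H=hwb$, with $h\in P_j(\F)$, $w$ a permutation and $b$ upper triangular. Moving $hw$ to the left, we may take $H=b$. Then $A$ is automatically block upper triangular.
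\end{proof}

\begin{definition}
A \emph{chain} of type $\mu$ is a product $M=\prod_{j\in\Z/d}M_j$ of free $\F[[u]]$-modules of rank $n$, with maps $\psi\colon M_{j-1}\to M_j$, semilinear for $u\mapsto u^{p_j}$, whose matrices form a frame of type $\mu$ over $\F$.
\end{definition}

By Lemma~\ref{frames}(1) the choice of bases does not matter. For $e=1$ these are the strongly divisible modules of \cite{B18b}. The linear maps $\psi$ become isomorphisms after inverting $u$. So $M[\frac1u]$ amounts to an \'etale $\varphi$-module, or to a representation $T(M)$ of $G_{K_\infty}$.

By Lemma~\ref{frames}(3), a saturated $\psi$-stable submodule $\prod M'_j$ and its quotient are chains, and their types add up to $\mu$. Thus every composition series of $T(M)$ comes from one of $M$. By (2) and (3), a block upper triangular frame over $\F$ lifts to one over $\cO$, and the frames lifting its diagonal blocks may be prescribed.

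The \emph{dual} of $M$ is the chain with matrices $u^{p_j}\,{}^t\!C_j^{-1}$. It has type $(p_j-\mu_j)_j$.

\subsection{The monodromy equation}
Let $R$ be $\varpi$-adically complete and flat over $\cO$. In the factor $i$ write
$$
\pi_*=\pi_{(i-1)e+1},\qquad t=u-\pi_*,\qquad v=u/\pi_*.
$$
Let $S_R=\prod_iR\langle v\rangle$ be the product of the $\varpi$-adically completed polynomial rings. It contains $\prod_iR[[u]]$, and $\varphi$ extends to it. We have $u\in\varpi S_R$, $E\in pS_R$ and $\varphi(E)\in pS_R^\times$, and $\varphi(x)\equiv\varphi(x(0))$ modulo $\varpi$ for $x\in S_R$. On matrices, a prime denotes $d/du$.

For a Frobenius matrix $\bC$, the connection $\frac{d}{du}+B/E$ is compatible with Frobenius exactly when
\begin{equation}\label{mono}
B\bC+E\bC'=E\,\bC\,\Omega,\qquad\text{where }\Omega=\frac{pu^{p-1}}{\varphi(E)}\varphi(B).
\end{equation}
Call a map \emph{non-expanding} if it preserves congruences modulo each power of $\varpi$. Let $c$ be the unit $p/\varphi(E)(0)$.

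\begin{lemma}\label{Y}
For $B\in\Mat_n(S_R)$ there is a unique matrix
$$
Y=Y(B)=1+\sum_{a=1}^{p-1}\pi_*^{p-a}t^aY_a,\qquad Y_a\in\prod_i\Mat_n(R),
$$
such that $Y^{-1}(Y'+\Omega Y)=t^{p-1}\Delta(B)$ with $\Delta(B)\in\Mat_n(S_R)$. Moreover $\Delta(B)=c\,\varphi(B(0))+\varpi\Delta_1(B)$ with $\Delta_1$ non-expanding.
\end{lemma}
\begin{proof}
Write $\Omega=\pi_*^{p-1}\Omega_0$. Then $\Omega_0-cv^{p-1}\varphi(B(0))$ is $\varpi$ times a linear function of $B$. Write $Y=1+\pi_*^pY_0$ with $Y_0=\sum(v-1)^aY_a$, so that
$$
Y'+\Omega Y=\pi_*^{p-1}\bigl(dY_0/dv+\Omega_0Y\bigr).
$$
Asking the bracket to vanish to order $p-1$ at $v=1$ determines the $Y_a$ recursively. We divide only by $1,\dots,p-1$, so the $Y_a$ are integral polynomials in the Taylor coefficients of $\Omega_0$. As $dY_0/dv$ has degree less than $p-1$, the matrix $Y\Delta(B)$ is the quotient of $\Omega_0Y$ on division by $(v-1)^{p-1}$. The last claim follows.
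\end{proof}

Given a frame over $R$, let $\Pi$ have $i$-th component $C_{ie}\cdots C_{(i-1)e+1}$, and put $\Pi^\vee=t^{p-1}E\Pi^{-1}$. This is integral. So is $E\Pi'\Pi^{-1}$, because each $t_jC_j'C_j^{-1}$ is integral, and $t_jC_j^{-1}$ is integral when $p_j=1$.

\begin{definition}
A \emph{solution} for the frame is a $B\in\Mat_n(S_R)$ satisfying \eqref{mono} with $\bC=\Pi\,Y(B)^{-1}$.
\end{definition}

Multiplying \eqref{mono} on the right by $Y$ turns it into
\begin{equation}\label{mono2}
B\Pi+E\Pi'=E\,t^{p-1}\Pi\,\Delta(B).
\end{equation}
So the solutions are the fixed points of the self-map $F(B)=-E\Pi'\Pi^{-1}+\Pi\Delta(B)\Pi^\vee$ of $\Mat_n(S_R)$. By Lemma~\ref{Y},
\begin{equation}\label{F}
F(B)=F_0+\Theta(B(0))+\varpi F_1(B),\qquad \Theta(b)=c\,\Pi(0)\,\varphi(b)\,\Pi^\vee(0).
\end{equation}
Here $F_0=-(E\Pi'\Pi^{-1})(0)$ and $F_1$ is non-expanding. If the frame is block upper triangular, then $F$ preserves block upper triangular matrices.

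\subsection{From lattices to frames}
Let $T$ be a crystalline $\cO$-lattice of type $\mu$. For $(i-1)e<j\le ie$, let $M_j(T)$ consist of those elements of the factor $M(T)_i$ which lie in the image of $\varphi^*M(T)$ over $\cO[\frac1p][[t_l]]$ for all $l$ with $j<l\le ie$. Frobenius (when $p_j=p$) and inclusion (when $p_j=1$) give maps $M_{j-1}(T)\to M_j(T)$. Put $\overline M(T)=\prod_jM_j(T)/\varpi$. This is functorial in $T$.

The next result is a form of the structure theorem of \cite{GLS14,GLS15,B23} which retains the monodromy operator.

\begin{proposition}\label{toframes}
$\overline M(T)$ is a chain of type $\mu$. Given any bases of it, the resulting frame over $\F$ lifts to a frame over $\cO$ with a solution $B$, such that $\Pi Y(B)^{-1}$ is a Frobenius matrix of $M(T)$.
\end{proposition}
\begin{proof}
Let $\bC$ be the Frobenius matrix in any basis of $M(T)$, and write $S=S_\cO$. We first solve \eqref{mono} in $\Mat_n(S)$. By \cite[Theorem 5.6 and Construction 7.13]{BS}, $M(T)$ has a Frobenius-equivariant descent isomorphism over $\fS^{(1)}$. This ring is the $(p,E)$-completion of the $\delta$-ring obtained from $W(k)[[u,u_2]]$ by adjoining $(u_2-u)/E$. The matrix $X$ of the isomorphism satisfies $X\bC(u_2)=\bC(u)\varphi(X)$, and equals $1$ on the diagonal.

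Give $S[\eta]/\eta^2$ the endomorphism extending $\varphi$ with $\varphi(\eta)=pu^{p-1}E\varphi(E)^{-1}\eta$. After inverting $p$ this is a $\delta$-ring, and $u_2\mapsto u+E\eta$ is compatible with $\varphi$. Since $E/\varphi(E)\in S$, we have $\delta(x\eta)=\varphi(x\eta)/p\in S\eta$ for $x\in S$. Thus all $\delta^a(\eta)$ are integral. As $E\in pS$, we obtain a map $\fS^{(1)}\to S[\eta]/\eta^2$. The image of $X$ is $1+B\eta$, and the coefficient of $\eta$ in its equation is \eqref{mono}.

Put $\Pi=\bC Y(B)$, so that \eqref{mono2} holds. We factor $\Pi$, say in the factor $i=1$. Let $\mathcal L_0=\cO[\frac1p][[t]]^n$ and $\mathcal L=\Pi^{-1}\mathcal L_0$. Then $\mathcal L_0\subset\mathcal L\subset t^{-p}\mathcal L_0$. By \eqref{mono2}, $\mathcal L$ is stable under $t\frac{d}{dt}+t^p\Delta(B)$. Since $t^p\Delta(B)\mathcal L\subset\mathcal L_0$, it is stable under $t\frac d{dt}$. Therefore
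$$
\mathcal L/\mathcal L_0=\bigoplus_{a>0}t^{-a}W_a
$$
for a decreasing flag $(W_a)$ in $\cO[\frac1p]^n$. A basis of $\cO^n$ adapted to this flag gives $H\in\GL_n(\cO)$ with $\mathcal L=H^{-1}t^{-\mu_1}\mathcal L_0$. Put $C_1=t^{\mu_1}H$. Then $\Pi C_1^{-1}$ has entries in $\cO[[u]][\frac1t]$ and is invertible over $\cO[\frac1p][[t]]$, so its entries lie in $\cO[[u]]$.

Repeat this with $\Pi C_1^{-1}$ at $\pi_2$, and so on up to $\pi_e$. At these points the lattice lies between $\mathcal L_0$ and $t_j^{-1}\mathcal L_0$, so it is automatically graded. What remains at the end lies in $\GL_n(\cO[[u]])$, and we absorb it into $C_e$.

We have found a frame with solution $B$. The columns of $C_{ie}\cdots C_{j+1}$ are a basis of $M_j(T)$, and $Y\equiv1$ modulo $\varpi$. Hence $\overline M(T)$ is the chain of the reduced frame. The basis of $M(T)$ was arbitrary, and by Lemma~\ref{frames}(1) the bases of the other $M_j(T)$ can be changed at will.
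\end{proof}

\subsection{From frames to lattices}

\begin{proposition}\label{tolattices}
Let $\Lambda=\cO$ or $\cO\times_\F\cO$. Take a frame over $\Lambda$ with a solution $B$, and let $M$ be the Breuil--Kisin module with Frobenius matrix $\bC=\Pi Y(B)^{-1}$. Then $T(M)$ is a $G_K$-stable lattice in a crystalline representation.
\end{proposition}
\begin{proof}
\emph{Step 1: $T(M)[\frac1p]$ is crystalline.} The matrix $B$ is analytic on $|u|\le|\pi|$, and $\bC^{-1}$ has no poles outside that disc. By \eqref{mono} and induction on $a$, the matrix $\varphi(\lambda)B$ extends to $|u|\le|\pi|^{1/p^a}$ for all $a$. So (K2) applies to $N_\nabla=-u\lambda(\frac d{du}+B/E)$.

Fix $\sigma\in G_K$, and let $X$ be its matrix on $M\otimes W(C^\flat)[\frac1p]$. It suffices to show that $X$ has entries in $\Ainf\otimes\Lambda$. We have
\begin{equation}\label{cocycle}
X\sigma(\bC)=\bC\varphi(X).
\end{equation}
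By \cite[Theorem 2.1.12]{B20}, $G_K$ preserves $M(T)\otimes\Ainf$ for every crystalline lattice $T$, and fixes $M(T)$ modulo $u$. Applying this to any stable lattice in $T(M)[\frac1p]$ gives $X\in1+u\Mat_n(\Ainf\otimes\Lambda[\frac1p])$.

For $0<\gamma<1$ let $|\cdot|_\gamma$ be the Gauss norm on $\Ainf[\frac1{pu}]$ with $|u|_\gamma=\gamma$ and $|p|_\gamma=|p|$. It is multiplicative \cite[\S1.4]{FF} and $G_K$-invariant, and $|\varphi(x)|_\gamma=|x|_{\gamma^p}$. We complete for this norm and tensor over $\Q_p$ with $\Lambda[\frac1p]$, given its $\varpi$-adic norm. The tensor product norm, still written $|\cdot|_\gamma$, is submultiplicative. As $\gamma\to1$ the Gauss norm of an element of $\Ainf[\frac1p]$ tends to its $p$-adic norm. So it is enough to prove $|X|_\gamma\le1$ along a sequence $\gamma\to1$.

Let $\zeta\in\cO_{C^\flat}$ generate $\Z_p(1)$, and put $w=[\zeta^{1/p}]-1$ and $z=uw$. Then $\varphi(w)/w$ generates $E\Ainf$. Hence
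$$
\sigma(u)-u\in Ez\Ainf,\qquad \varphi(z)\in u^{p-1}Ez\Ainf,\qquad w^{p-1}\in(p,E)\Ainf .
$$
We shall prove the bound
\begin{equation}\label{bound}
|X-1|_\gamma\le|z|_\gamma .
\end{equation}

\emph{Step 2: \eqref{bound} holds for $\gamma<|\pi|$.} By \cite[Lemma 1.2.6]{Kis06} there is a matrix $U$, analytic and invertible on $|u|<|\pi|$, with $U(0)=1$ and $\bC\varphi(U)=U\bC(0)$. Differentiating shows that $-EU'U^{-1}$ solves \eqref{mono}. For fixed $\bC$ that equation has a unique formal power series solution, so $B=-EU'U^{-1}$.

By \eqref{cocycle}, $W=U^{-1}X\sigma(U)$ satisfies $W=\bC(0)\varphi(W)\bC(0)^{-1}$. Also $|W-1|_\gamma=O(\gamma)$ as $\gamma\to0$. Iterating gives $|W-1|_\gamma=O(b^a\gamma^{p^a})$ for a constant $b$ and all $a$. Thus $W=1$, and Taylor's formula gives
$$
X=U\sigma(U^{-1})=\sum_{a\ge0}\frac{B_a}{a!}\Bigl(\frac{\sigma(u)-u}{E}\Bigr)^a,\qquad B_a=E^aU\frac{d^a(U^{-1})}{du^a}.
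$$
The recursion $B_{a+1}=BB_a+EB_a'-aE'B_a$ shows that $B_a\in\Mat_n(S_\Lambda)$, so $|B_a|_\gamma\le1$. Moreover $|z|_\gamma\le|p|^{1/(p-1)}$, so $|z^a/a!|_\gamma\le|z|_\gamma$ for $a\ge1$. This proves \eqref{bound}.

\emph{Step 3: if $\gamma>|\pi|$ and \eqref{bound} holds for $\gamma^p$, then it holds for $\gamma$.} Now $|t_j^{-1}|_\gamma\le\gamma^{-1}$ and $|\sigma(u)-u|_\gamma\le\gamma^e|z|_\gamma$. By \eqref{cocycle},
$$
X-1=\bC\,\varphi(X-1)\,\sigma(\bC)^{-1}+\bigl(\bC\sigma(\bC)^{-1}-1\bigr).
$$
The first term has norm at most $|z|_\gamma$, because $|\varphi(z)|_\gamma\le\gamma^{p+e-1}|z|_\gamma$ and $|\bC^{-1}|_\gamma\le\gamma^{-(p+e-1)}$. For the second, work in the factor $i=1$ and put $D_j=C_e\cdots C_{j+1}$. Then
$$
\bC\sigma(\bC)^{-1}-1=\sum_{j=1}^eD_j\bigl(C_j\sigma(C_j)^{-1}-1\bigr)\sigma(D_j)^{-1}+\Pi\bigl(Y^{-1}\sigma(Y)-1\bigr)\sigma(\Pi)^{-1}.
$$
A factorisation of $C_j$ gives $C_j\sigma(C_j)^{-1}=A\,(t_j/\sigma(t_j))^{\mu_j}\sigma(A)^{-1}$. This is within $\gamma^{e-1}|z|_\gamma$ of $1$, while $|D_j^{-1}|_\gamma\le\gamma^{1-e}$. The shape of $Y$ gives $|\sigma(Y)-Y|_\gamma\le\gamma^{p+e-1}|z|_\gamma$, while $|\Pi^{-1}|_\gamma\le\gamma^{-(p+e-1)}$. So every term has norm at most $|z|_\gamma$.

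Starting from any $\gamma$ with $|\pi|^p<\gamma<|\pi|$, we obtain \eqref{bound} for all $\gamma^{1/p^a}$. This finishes the proof.
\end{proof}

Thus a frame of type $\mu$ over $\cO$, together with a solution, defines a crystalline lattice. It has type $\mu$ by (K1).

\begin{corollary}\label{congruent}
Suppose two frames of type $\mu$ over $\cO$ are congruent modulo $\varpi$ and have congruent solutions. Then the resulting $G_{K_\infty}$-isomorphism $\overline T_1\cong\overline T_2$ between the reductions of their lattices is $G_K$-equivariant.
\end{corollary}
\begin{proof}
By Lemma~\ref{frames}(2) the data glue to a frame and a solution over $\cO\times_\F\cO$. So the fibre product of $T_1$ and $T_2$ over their common reduction is $G_K$-stable in $T_1\times T_2$.
\end{proof}

\section{Lifting extensions}\label{seclift}

\subsection{The unobstructed case}
Suppose a frame over $\cO$ and a solution for it are both block upper triangular. Then so is $\bC$, and the diagonal blocks of $B$ are solutions for the diagonal blocks of the frame. By exactness of $M\mapsto T(M)$ and (K1), the associated lattice is a successive extension, as a $G_K$-representation, of the lattices of the blocks.

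Call a chain $M$ \emph{nilpotent} if $\psi$ is nilpotent on $M/uM$.

\begin{lemma}\label{adapted}
Every chain has a composition series with the following properties, for some $n_0,n_1\ge0$.
\begin{enumerate}
\item The first $n_0$ factors, counted from the bottom, have rank one and weights $0$. All other factors are nilpotent.
\item The last $n_1$ factors have rank one and weights $p_j$. All other factors have nilpotent duals.
\end{enumerate}
\end{lemma}
\begin{proof}
The summand of $M/uM$ on which $\psi$ is bijective has a $\psi$-equivariant lift to $M$. It sends $x$ to $\lim_a\psi^a(x_a)$, where $x_a$ is any lift of $\psi^{-a}(x)$. This lift generates a saturated subchain $M'$ with constant invertible matrices, which we may triangularise, and $M/M'$ is nilpotent. Apply the same argument to the dual of $M/M'$, and refine what is left in the middle.
\end{proof}

We call such a composition series \emph{adapted}. The lemma shows that an irreducible chain is nilpotent or has nilpotent dual.

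\begin{lemma}\label{nilpotent}
Suppose $M$ or its dual is nilpotent. Then every frame over $\cO$ lifting a frame of $M$ has a unique solution. If the frame is block upper triangular, so is the solution.
\end{lemma}
\begin{proof}
The operator $\Theta$ is nilpotent modulo $\varpi$, so $B\mapsto B-\Theta(B(0))$ is invertible. By \eqref{F} we can solve $B=F(B)$ uniquely by successive approximation. Each step preserves block upper triangular matrices.
\end{proof}

\subsection{The general case}
In general a lifted frame need not have a solution, and we must move it.

\begin{proposition}\label{lifting}
Let $T$ be a crystalline lattice of type $\mu$. Choose an adapted composition series of $\overline M(T)$, and lift a frame of each factor to $\cO$. Let $T_1,T_2,\dots$ be the lattices of these lifts. Then there is a crystalline lattice $\widetilde T$ of type $\mu$ which is a successive extension of unramified twists of the $T_a$, and which has the same chain and the same residual $G_K$-representation as $T$.
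\end{proposition}
\begin{proof}
Take bases of $\overline M(T)$ compatible with the series, and let $B_T$ be the solution given by Proposition~\ref{toframes}. Choose a block upper triangular frame $(C_j)$ over $\cO$ which lifts that of $\overline M(T)$ and has the prescribed diagonal blocks.

Let $G$ be the product of the upper triangular Borel subgroups of $\GL_{n_0}$ and $\GL_{n_1}$. Let $R_0$ be its completed local ring over $\cO$ at the identity of the special fibre, with universal element $(g_0,g_1)$. Replace $C_d$ by $\diag(g_0,1,g_1)C_d$. This gives a block upper triangular frame over $R_0$.

Let $\mathfrak c\subset\prod_i\Mat_n$ consist of the matrices supported in the upper right $n_0\times n_1$ corners. It is $\Theta$-stable. By Lemma~\ref{adapted}, a large power of $\Theta$ has image in $\mathfrak c$ modulo the maximal ideal. Let $\pr(B)$ be the corner of $B(0)$ in the factor $i=f$. Since $\Theta$ permutes the factors cyclically, $(1-\pr)\Theta$ is nilpotent on $\mathfrak c$. It is therefore nilpotent on all of $\prod_i\Mat_n$ modulo the maximal ideal.

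Let $Z$ be an $n_0\times n_1$ matrix of variables and put $R_1=R_0[[Z-\pr(B_T)]]$. As in Lemma~\ref{nilpotent}, the equation
$$
B=Z+(1-\pr)F(B)
$$
has a unique solution in $\Mat_n(S_{R_1})$, and this is block upper triangular. By uniqueness it agrees with $B_T$ modulo the maximal ideal. Let $R$ be the quotient of $R_1$ by the $n_0n_1$ entries of $Z-\pr F(B)$. These lie in the maximal ideal, because $B_T$ is a solution. Hence $\dim R\ge\dim R_0$.

By \eqref{F}, these equations reduce modulo $\varpi$ to $Z-\Theta^f(Z)=Z_0$, for a matrix $Z_0$ over $R_0/\varpi$. Explicitly,
\begin{equation}\label{corner}
Z-g_0\,\alpha\,Z\,\beta\,g_1^{-1}=Z_0,
\end{equation}
where $\alpha,\beta$ are invertible upper triangular matrices over $\F$. The group $G_\F$ has finitely many orbits on $n_0\times n_1$ matrices, represented by partial permutation matrices. So the variety of pairs $(g,Z)$ with $gZ=Z$ has dimension $\dim G_\F$. It follows that the elements $g$ whose fixed space has dimension at least $a$ form a locus of codimension at least $a$.

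Each non-empty fibre of \eqref{corner} over $\operatorname{Spec}R_0/\varpi$ is a torsor under the fixed space of $(g_0\alpha,g_1\beta^{-1})$. Thus $\dim R/\varpi\le\dim R_0-1$, and so $R[\frac1p]\ne0$. After enlarging $\cO$ there is a local homomorphism $R\to\cO$. It gives a block upper triangular frame and solution congruent to those of $T$. Its diagonal blocks are the prescribed ones, except that some of rank one are scaled by units. Corollary~\ref{congruent} completes the proof.
\end{proof}

\section{Irreducible chains}\label{secirr}

\subsection{Words}\label{words}
A \emph{word} of rank $m$ is a tuple of integers $r=(r_\theta)_{\theta\in\Z/md}$. Its type is the collection of multisets $\{r_\theta:\theta\equiv j\bmod d\}$. Define rational numbers $x_\theta=x_\theta(r)$ by
$$
p_\theta x_{\theta-1}=r_\theta+x_\theta,
$$
and put
$$
\|r\|=(q^m-1)x_0=\sum_{\theta=1}^{md}r_\theta\,p^{mf-\lceil\theta/e\rceil}.
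$$
If $e=1$ and the letters lie in $[0,p]$, then $x_\theta=\sum_{i\ge1}r_{\theta+i}p^{-i}$ lies in $[0,\frac p{p-1}]$.

A chain is \emph{monomial} with word $r$ if each $M_j$ has a basis $(e_\theta)_{\theta\equiv j}$ such that $\psi(e_{\theta-1})\in\F^\times u^{r_\theta}e_\theta$. This is the same as a rank one chain for the unramified extension $L/K$ of degree $m$. Thus $T(M)=\Ind_L^K\overline\chi$, where on inertia $\overline\chi$ is the $(-\|r\|)$-th power of a fundamental character of level $mf$; cf.\ \cite[\S\S6.1--6.2]{B18b}.

This induction is irreducible if and only if, for each $j$, the $x_\theta$ with $\theta\equiv j$ are distinct modulo $\Z$. Equivalently, $(q^m-1)/(q^{m'}-1)$ does not divide $\|r\|$ for any proper divisor $m'$ of $m$. We then call $r$ \emph{primitive}. Writing $\Phi_m$ for the cyclotomic polynomial, we see that
\begin{equation}\label{imprimitive}
r\text{ not primitive}\quad\Longrightarrow\quad\Phi_m(q)\text{ divides }\|r\|.
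\end{equation}

A monomial frame lifts to $\cO$: replace $u$ by $t_j$ and lift the constants. The lift is a rank one frame for $L$. Its solution over $L$, placed on the diagonal, is a solution over $K$. The resulting lattice is $\Ind_L^K\chi$, where $\chi$ is crystalline with labelled weights $r_\theta$. Changing the constants twists $\chi$ by an arbitrary unramified character, so every $\chi$ with these weights arises.

\subsection{Degeneration to monomial chains}\label{degen}
Let $M$ be an irreducible chain of rank $m$. Then $T(M)$ is induced from a character of $G_L$. So $M[\frac1u]$ has a basis $(e_\theta)$ as above, for some primitive word $r$ of integers.

Give the monomial $u^ae_\theta$ \emph{exponent} $a$ and \emph{depth} $a+x_\theta$. Distinct monomials of $M_j[\frac1u]$ have distinct depths. So every non-zero element has a \emph{leading term}, the one of least depth.

For $\theta\equiv\theta'$ modulo $d$, let $\epsilon_{\theta,\theta'}$ be the matrix unit sending $e_{\theta'}$ to $e_\theta$. Give $u^a\epsilon_{\theta,\theta'}$ exponent $a$ and depth $a+x_\theta-x_{\theta'}$. The map $\psi$ induces a ring endomorphism of $\prod_j\End(M_j[\frac1u])$, and
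$$
\psi(u^a\epsilon_{\theta-1,\theta'-1})\in\F^\times\,u^{p_\theta a+r_\theta-r_{\theta'}}\epsilon_{\theta,\theta'}.
$$
This multiplies the depth by $p_\theta$. The elements $1+X$, with $X$ a sum of monomials of positive depth, form a group $I$. On $I$ the powers of $\psi$ converge to $1$.

\begin{definition}
An \emph{inversion} of a word is a pair $(\theta,\theta')$, congruent modulo $d$, with $r_\theta<r_{\theta'}$ and $x_{\theta-1}>x_{\theta'-1}$. Equivalently, $\psi(\epsilon_{\theta-1,\theta'-1})$ has negative exponent and positive depth.
\end{definition}

\begin{proposition}\label{degeneration}
The leading terms of the elements of the $M_j$ span a monomial chain $M^0\subset M[\frac1u]$ of the same type as $M$. If $M\ne M^0$, then the word of $M^0$ has an inversion.
\end{proposition}
\begin{proof}
Rescale the $e_\theta$ by powers of $u$ so that they form a basis of $M^0$, and let $b_j$ be the matrices of $\psi$ in this basis. Elements of $M$ with leading terms $e_\theta$ form a basis of $M$. So $M=gM^0$ for some $g\in I$, and $M$ has frame $(h_jb_j)$ with $h=g^{-1}\psi(g)\in I$.

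Let $D$ be a common denominator of the $x_\theta$, and let $\xi$ be a variable. Multiply each monomial of $h$ of depth $\delta$ by $\xi^{D\delta}$. This gives an invertible element $h(\xi)$ over $\F[\xi]((u))$, with $h(1)=h$ and $h(0)=1$. It is obtained from $h$ by substituting $\xi^Du$ for $u$ and conjugating by $\diag(\xi^{Dx_\theta})$.

Since $b_j$ is monomial, $h_j(\xi)b_j$ is obtained from $h_jb_j$ by the same substitution and by multiplication on each side by a diagonal matrix over $\F[\xi^{\pm1}]$. So it has a factorisation $Au^{\mu_j}H$ over $\F[\xi^{\pm1}]$, where $\mu$ is the type of $M$. Saturating a flag shows that
$$
\GL_m(\F[\xi^{\pm1}])=P_j(\F[\xi^{\pm1}])\,\GL_m(\F[\xi]),
$$
so we may take $H\in\GL_m(\F[\xi])$. Then $A$ is invertible over both $\F[\xi^{\pm1}][[u]]$ and $\F[\xi]((u))$, hence over $\F[\xi][[u]]$. Thus $h_j(\xi)b_j\in\cS_j(\F[\xi])$. Setting $\xi=0$ proves the first claim.

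Put $g(\xi)=\cdots\psi^2(h(\xi)^{-1})\,\psi(h(\xi)^{-1})\,h(\xi)^{-1}$. Then $h(\xi)=g(\xi)^{-1}\psi(g(\xi))$, with $g(0)=1$ and $g(1)=g$. Suppose $M\ne M^0$. As $\det g$ is a unit, $g(\xi)$ must have terms of negative exponent. Let $\xi^a$, with $a\ge1$, be the largest power of $\xi$ dividing all of them. Modulo $\xi^{a+1}$ we can write
$$
g(\xi)=(1+\xi^aX)\,g_+ .
$$
Here $g_+$ is integral and invertible, and $X\ne0$ is a finite sum of monomials of negative exponent and positive depth.

By Lemma~\ref{frames}(1), $(1+\xi^a(\psi X-X))b$ is a frame over $\F[\xi]/\xi^{a+1}$. By Lemma~\ref{frames}(2) it equals $(1+\xi^aA_1)b(1+\xi^aH_1)$, with $A_1$ integral and $H_1$ constant. So
$$
\psi X-X=A_1+\psi H_1 .
$$
Since $\psi^d$ strictly increases positive depths, some monomial of $X$ does not occur in $\psi X$. It must then occur in $\psi H_1$, and this is an inversion.
\end{proof}

\subsection{Inversions}
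From now on the letters of a word satisfy $0\le r_\theta\le p_\theta$. The sequence of differences in the next proof also appears in \cite{GLS14}.

\begin{lemma}\label{strings}
If a primitive word of rank $m$ has an inversion, then $m\ge2$ and $md\ge5$. If moreover $e=1$, then its type contains a string of length at most $f+m-4$.
\end{lemma}
\begin{proof}
Let $(\theta,\theta')$ be the inversion. Clearly $m\ge2$. Put $y_i=x_{\theta+i}-x_{\theta'+i}$ and $\delta_i=r_{\theta+i}-r_{\theta'+i}$. The exponent $a_i$ of $\psi^{i+1}(\epsilon_{\theta-1,\theta'-1})$ satisfies
$$
a_{-1}=0,\qquad a_0<0,\qquad a_i=p_{\theta+i}a_{i-1}+\delta_i .
$$
The depth $a_i+y_i$ is positive and tends to infinity. Let $\ell\ge1$ be least with $a_\ell\ge0$. Since $\delta_\ell\le p_{\theta+\ell}$, we have $a_\ell=0$. Hence
\begin{equation}\label{positive}
y_{-1},y_0,\dots,y_\ell>0 .
\end{equation}
The $y_i$ sum to zero over a period, so $\ell+2<md$. If $m=2$ then $y_{i+d}=-y_i$, so $\ell\le d-2$ and $d\ge3$. This proves $md\ge5$ when $d\ge2$.

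Now let $e=1$. Since $y_i\le2$, we have $a_i=-1$ for $0\le i<\ell$. Therefore
$$
(\delta_0,\dots,\delta_\ell)=(-1,p-1,\dots,p-1,p).
$$
If $f\nmid\ell$, this gives a string whose length is the remainder of $\ell$ modulo $f$. If $f\mid\ell$ and $\theta,\theta',\theta+\ell,\theta'+\ell$ are distinct, it gives a string of length $f$.

Otherwise $f\mid\ell$, and $\theta=\theta'+\ell$ or $\theta'=\theta+\ell$. The symmetry $r\mapsto p-r$, $\theta\leftrightarrow\theta'$ exchanges these two cases, so assume the first. Then $r_\theta=0$, $r_{\theta'}=1$, and $x_{\theta+\ell}>x_\theta$ by \eqref{positive}.

Let $\mu$ be the type of $r$, and let $r^*$ be the rank one word $(\max\mu_j)_j$. If $r_{\theta+i}=r^*_{\theta+i}$ for $0<i\le\ell$, then
$$
0\le x_\theta(r^*)-x_\theta=p^{-\ell}\bigl(x_\theta(r^*)-x_{\theta+\ell}\bigr),
$$
which contradicts $x_{\theta+\ell}>x_\theta$. So for some $0<i<\ell$ we have $r_{\theta+i}=p-1$, $r_{\theta'+i}=0$ and $p\in\mu_{\theta+i}$. In particular $\ell\ge2$. If $f\mid i$, then $\mu_\theta\supset\{0,1,0,p\}$, and we have a string of length $f$. If not, a shorter string runs from $\{p-1,p\}\subset\mu_{\theta+i}$ to $\{0,p\}\subset\mu_\theta$.

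The bound on the length is automatic for $m\ge4$. It holds for $m=3$ because a string of length $f$ needs four weights at one embedding, and it was shown above for $m=2$.

Finally suppose $d=1$ and $m\le4$. Then $m=4$ and $\ell=1$. So the four positions are distinct, and $\theta'=\theta+2$. This gives $y_1=-y_{-1}$, contradicting \eqref{positive}.
\end{proof}

Conversely, say that a word has \emph{twin segments} if it contains two disjoint segments
$$
(a,\ c_1+p_{\theta+1}-1,\ \dots,\ c_{\ell-1}+p_{\theta+\ell-1}-1,\ p_{\theta+\ell})
\quad\text{and}\quad
(a+1,\ c_1,\ \dots,\ c_{\ell-1},\ 0),
$$
starting at positions $\theta$ and $\theta'$ which are congruent modulo $d$.

\begin{lemma}\label{twins}
Exchanging the twin segments of a primitive word preserves the $x_\eta$ modulo $\Z$. For one of the two words so obtained, the positions of the initial letters $a$ and $a+1$ form an inversion.
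\end{lemma}
\begin{proof}
The exchange subtracts $1$ from $x_{\theta+i}$ and adds $1$ to $x_{\theta'+i}$ for $0\le i<\ell$. It fixes all other $x_\eta$, including $x_{\theta-1}$ and $x_{\theta'-1}$. These two differ, by primitivity.
\end{proof}

\section{Representations without obvious lifts}\label{secobs}

\subsection{Ext groups}
For chains $N$ and $M$ put $\Hom(N,M)=\prod_j\Hom(N_j,M_j)$. The equivalence between Galois representations and \'etale $\varphi$-modules gives
$$
\Ext^1_{G_{K_\infty}}(T(N),T(M))=\Hom(N,M)[\tfrac1u]/(\psi-1).
$$
Let $V(N,M)$ be the image of $\Hom(N,M)$ in this quotient. By Lemma~\ref{frames}(3), the frames of extensions of $N$ by $M$ are obtained from the split frame by multiplying on the left by integral, and on the right by constant, block unipotent matrices. So $V(N,M)$ is exactly the set of classes of chains which are extensions of $N$ by $M$; compare \cite[\S4.1]{B18b}.

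Suppose $M$ is monomial with a primitive word $r$ of rank $m\ge2$, and $N$ has rank one and word $s$. Then $\Hom(N,M)$ has a basis, again written $(e_\theta)$, with
$$
\psi(u^ae_{\theta-1})\in\F^\times u^{p_\theta a+r_\theta-s_\theta}e_\theta .
$$
Here $u^ae_\theta$ has depth $a+x_\theta(r)-x_\theta(s)$, which is non-zero by primitivity.

\begin{lemma}\label{orbits}
The Ext group has a basis indexed by the $\psi$-orbits of monomials of negative depth. If $s_j\ge1$ for all $j$, then $V(N,M)$ has as a basis the orbits of the $e_{\theta-1}$ with $r_\theta<s_\theta$, and these orbits are distinct.
\end{lemma}
\begin{proof}
The map $\psi-1$ is bijective on the part of positive depth. The part of negative depth is a direct sum over orbits. Each orbit is infinite and has a first element, so it contributes one dimension to the cokernel.

If all $s_j\ge1$, then $\psi$ preserves negativity of exponents. In particular, monomials of negative exponent have negative depth. An orbit of negative depth meets $\Hom(N,M)$ if and only if it passes from a non-negative exponent to a negative one. It does so at most once, and then necessarily at some $e_{\theta-1}$ with $r_\theta<s_\theta$.
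\end{proof}

Since $T\mapsto M(T)$ is not exact, we also need a bound on the Galois side. Let $\ur(a)$ be the unramified character sending Frobenius to $a$.

\begin{lemma}\label{twists}
Let $T$ be a crystalline lattice with $\overline T$ irreducible of dimension greater than one. Suppose it has $\nu$ negative labelled weights in total. As $y$ runs over the maximal ideal of $\overline{\Z}_p$, the reductions of all crystalline classes in $H^1(G_K,T\otimes\ur(1+y))$ lie in a closed cone in $H^1(G_K,\overline T)\otimes\overline{\F}_p$ of dimension at most $\nu+1$.
\end{lemma}
\begin{proof}
We have $H^0(G_K,\overline T)=H^2(G_K,\overline T)=0$. So over $\cO[[y]]$ the module $H^1(G_K,T\otimes\ur(1+y))$ is free and commutes with base change. Choose coordinates $z=(z_1,\dots,z_b)$ on it, and form the universal extension over $\cO[[y,z]]$.

By \cite{Kis08}, the points at which this extension is crystalline are the $\overline{\Z}_p$-points of a reduced flat quotient $R=\cO[[y,z]]/J$. For each $y$ they form the open unit ball of $H^1_f$, a linear space of dimension $\nu$ \cite[Corollary 3.8.4]{BK}. Hence $\dim R/\varpi=\dim R[\frac1p]\le\nu+1$.

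This set of points is stable under scaling $z$, so $J$ is generated by polynomials homogeneous in $z$. These vanish on all integral crystalline classes. Their reductions modulo $(\varpi,y)$ cut out the required cone.
\end{proof}

\subsection{The obstruction}
Let $\mu$ have dimension $n\ge3$. A \emph{splitting} of $\mu$ is a pair $(r,s)$, with $r$ a primitive word of rank $n-1$ and $s$ a word of rank one, whose types add up to $\mu$. Two splittings are \emph{equivalent} if they give the same pair of representations of inertia. Put
$$
\nu(s)=\sum_j\#\{w\in\mu_j: w<s_j\},
$$
counting with multiplicity.

If $(r',s')$ is equivalent to $(r,s)$, then the numbers $b_j=x_j(s')-x_j(s)$ are integers, and
\begin{equation}\label{shift}
s'_j=s_j+p_jb_{j-1}-b_j .
\end{equation}

\begin{lemma}\label{rigid}
If $s_j\ge1$ for all $j$ and some $b_j>0$, then $s_j=1$ and $s'_j=p_j$ for all $j$.
\end{lemma}
\begin{proof}
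If $b_{j-1}\ge1$, then $s_j'\le p_j$ gives $b_j\ge p_j(b_{j-1}-1)+s_j\ge b_{j-1}$. Going once round the cycle forces equality throughout.
\end{proof}

\begin{proposition}\label{obstruction}
Suppose $\mu$ has a splitting $(r,s)$ with the following properties.
\begin{enumerate}
\item $s_j\ge1$ for all $j$.
\item $r$ has an inversion $(\theta,\theta')$ with $p_\theta=p$ and $r_{\theta'}=r_\theta+1\ne s_\theta$.
\item $\nu(s')<\nu(s)$ for every equivalent splitting $(r',s')$ with $s'\ne s$.
\end{enumerate}
Then $\mu$ does not have enough obvious lifts.
\end{proposition}
\begin{proof}
Let $M$ and $N$ be monomial chains with words $r$ and $s$. View $T(M)$ and $T(N)$ as representations of $G_K$. We compare two subsets of
$$
\mathcal E=\Ext^1_{G_{K_\infty}}(T(N),T(M))\otimes\overline{\F}_p .
$$

\emph{Classes with a crystalline lift.} Put $X=u^{-1}\epsilon_{\theta,\theta'}$. This has positive depth and is a scalar multiple of $\psi(\epsilon_{\theta-1,\theta'-1})$. For $\xi\in\overline{\F}_p$ define
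$$
g(\xi)=\cdots(1+\xi\psi^2X)(1+\xi\psi X)(1+\xi X),\qquad M(\xi)=g(\xi)M .
$$
Then $g(\xi)^{-1}\psi(g(\xi))=1-\xi X$. So the matrices of $M(\xi)$ are those of $M$, with one of them multiplied on the right by a constant unipotent matrix. Thus $M(\xi)$ is a chain of the same type as $M$.

Every class in $V(N,M(\xi))$ comes from a chain of type $\mu$. This chain is nilpotent, by (1) and Lemma~\ref{adapted}. By Lemma~\ref{nilpotent}, the class is the restriction of a $G_K$-extension of $T(N)$ by $T(M)$ which has a crystalline lift of type $\mu$.

Let $W$ be the $\overline{\F}_p$-span of the basis $(e_\eta)$ of $\Hom(N,M)$. The map $(\xi,w)\mapsto[g(\xi)w]$ is a morphism from $\mathbb A^1\times W$ to a finite-dimensional subspace of $\mathcal E$. Its image $\Sigma$ consists of classes of the kind just considered. The image of its differential at $(0,e_{\theta'})$ is spanned by $V(N,M)$ and $[u^{-1}e_\theta]$.

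By Lemma~\ref{orbits}, $V(N,M)$ has dimension $\nu(s)$. The monomial $u^{-1}e_\theta$ is the first of its orbit. Indeed, a predecessor would force $s_\theta\equiv r_\theta+1$ modulo $p$, and these are distinct integers in $[1,p]$. So all exponents in this orbit are negative, and $[u^{-1}e_\theta]\notin V(N,M)$. We conclude that
$$
\dim\Sigma\ge\nu(s)+1 .
$$

\emph{Classes with an obvious lift.} Let $T$ be an obvious lattice of type $\mu$ whose reduction is a non-split extension of $T(N)$ by $T(M)$. The Jordan--H\"older factors of any $\Ind_L^K\overline\chi$, with $L/K$ unramified, are twists of one another by characters of $\operatorname{Gal}(L/K)$. In particular they have equal dimensions. So there is an exact sequence
$$
0\to T_1\to T\to T_2\to0,
$$
with $T_1$ induced of rank $n-1$ and $T_2$ a character. Their weights give a splitting $(r',s')$ equivalent to $(r,s)$. There are finitely many splittings, and each determines $T_1$ and $T_2$ up to unramified twist. The reductions of these twists range over a finite set.

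If $s'\ne s$, then $\Hom(T_2,T_1)$ has $\nu(s')<\nu(s)$ negative weights. By Lemma~\ref{twists}, the resulting classes lie in finitely many cones of dimension at most $\nu(s)$.

Suppose $s'=s$, so that $\overline M(T_2)=N$. Let $N'$ and $M'$ be the image and kernel of $\overline M(T)\to N$. They are chains whose types add up to $\mu$. By Proposition~\ref{degeneration} they give a splitting equivalent to $(r,s)$. Here $N'_j=u^{b_j}N_j$, with $b_j\ge0$ as in \eqref{shift}. Lemma~\ref{rigid} and (3) force $N'=N$.

So $M'$ contains $\overline M(T_1)$ and has the same type. Taking determinants, the lengths $l_j$ of the quotient satisfy $l_j=p_jl_{j-1}$, and hence vanish. The class of $\overline T$ therefore lies in $V(N,\overline M(T_1))$. The chain $\overline M(T_1)$ is monomial, so there are finitely many possibilities for this space. Each has dimension $\nu(s)$, by Lemma~\ref{orbits}.

Thus the classes with an obvious lift lie in a cone of dimension at most $\nu(s)$. Any point of $\Sigma$ outside this cone gives the required $\rhobar$.
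\end{proof}

\subsection{Large weights}\label{large}
Let $K=\Q_p$ with $p$ odd. We use the Breuil--M\'ezard conjecture for $\GL_2(\Q_p)$, proved in \cite{Kis09,Pas,HT,Tung}. For a two-dimensional $\overline\sigma$ it gives integers $m_W\ge0$, indexed by the irreducible mod $p$ representations $W$ of $\GL_2(\F_p)$, with the following property. The special fibre of the crystalline deformation ring of $\overline\sigma$ with weights $a<b$ has multiplicity
$$
\sum_Wm_W\,[\textstyle\det^a\otimes\operatorname{Sym}^{b-a-1}:W].
$$

\begin{proposition}\label{largeweights}
If two elements of $\mu$ differ by more than $p$, then $\mu$ does not have enough obvious lifts.
\end{proposition}
\begin{proof}
All congruences are modulo $p-1$, and $\omega$ is the mod $p$ cyclotomic character. Choose two weights whose difference $h$ exceeds $p$. Take $h\not\equiv1$ if possible, and take the least and greatest weights otherwise. Translate so that these two weights are $0$ and $h$.

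Put $h'=h-p$ if $h\ge p+2$, and $h'=p$ if $h=p+1$. Then $h'\ge2$ and $h'\equiv h-1$. The representation $\det\otimes\operatorname{Sym}^{h'-2}$ is a subquotient of $\operatorname{Sym}^{h-1}$. In the first case multiply by $X^pY-XY^p$, and in the second take the quotient by $\langle X^p,Y^p\rangle$. So every $\overline\sigma$ with a crystalline lift of weights $\{1,h'\}$ has one of weights $\{0,h\}$.

Choose $a_1,\dots,a_n\in\overline{\F}_p^\times$ with distinct $n!$-th powers. Reducing a crystalline class not divisible by $\varpi$ gives such a $\overline\sigma$ which is a non-split extension of $\omega^{-h'}\ur(a_2)$ by $\omega^{-1}\ur(a_1)$. Let $w_3,\dots,w_n$ be the other weights, and put
$$
\rhobar=\overline\sigma\oplus\bigoplus_{i\ge3}\omega^{-w_i}\ur(a_i).
$$
This has a crystalline lift of type $\mu$. Suppose it has an obvious one. By the choice of the $a_i$, all its graded pieces have rank one. Comparing inertial characters gives $\{0,h\}\equiv\{1,h-1\}$, so $h\equiv1$.

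Hence every difference of weights exceeding $p$ is $\equiv1$. Also $\mu\subset[0,h]$ and $h\ge2p-1$. Characters of positive weight have no $H^1_f$, so we may reorder the filtration of the lift to make the weights increase from the bottom. In any composition series of $\rhobar$, the subobject of $\overline\sigma$ comes before its quotient. So $\mu$ contains weights $w<w'$ with $w\equiv1$ and $w'\equiv0$.

The difference $w'-0$ is not $\equiv1$, so $w'\le p$. Thus $w'=p-1$ and $w=1$. But then $h-w$ exceeds $p$ and is $\equiv0$, a contradiction.
\end{proof}

\section{Obvious lifts}\label{secproofs}

Having enough obvious lifts is unaffected by twisting and by duality. In particular we may replace $\mu$ by $(p_j-\mu_j)_j$, which preserves strings.

\subsection{Arbitrary fields}

\begin{theorem}\label{existence}
Let $\rhobar$ have a crystalline lift of pseudo-Barsotti--Tate type $\mu$, but no obvious lift of that type. Then $\rhobar$ is reducible, and one of its Jordan--H\"older factors comes from a primitive word which has an inversion and whose type is contained in $\mu$. The dimension $m$ of this factor satisfies $m\ge2$ and $md\ge5$.
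\end{theorem}
\begin{proof}
Let $T$ be the lift and $M=\overline M(T)$. If $\rhobar$ is irreducible, lift the monomial chain $M^0$ of Proposition~\ref{degeneration} to an induced lattice. This has type $\mu$, and its reduction agrees with $\rhobar$ on $G_{K_\infty}$, hence on $G_K$. So $\rhobar$ is reducible.

If all factors of an adapted composition series of $M$ were monomial, then Proposition~\ref{lifting} and Subsection~\ref{words} would give an obvious lift. So some factor is not monomial. Now apply Proposition~\ref{degeneration} and Lemma~\ref{strings}.
\end{proof}

In particular, the theorem of \cite{B18b} on triangular $\rhobar$ holds for every $K$, without cyclotomic-freeness.

\begin{proof}[Proof of Theorem~\ref{thmA}]
The sufficiency follows from Theorem~\ref{existence}. Conversely, let $m=n-1$ satisfy $m\ge2$ and $md\ge5$. Take the word of rank $m$ with twin segments $(1,0)$ and $(0,p_2)$, starting at positions $1$ and $3$ if $d=1$, and at positions $1$ and $d+1$ if $d\ge2$. Let all other letters be $0$, except that $r_3=1$ when $m=2$.

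This word is primitive. Up to a power of $p$, $\|r\|$ equals $1+p^2$ when $d=1$, and $1+q$ when $d\ge2$ and $m\ge3$. In both cases this is less than $(q^m-1)/(q^{m'}-1)$ for every proper divisor $m'$ of $m$. When $m=2$, $\|r\|$ is congruent to a power of $p$ modulo $q+1$.

By Lemma~\ref{twins} we may assume that the initial letters $0$ and $1$ form an inversion. Put $s_j=p_j$, and let $\mu$ be the type with splitting $(r,s)$. Conditions (1) and (2) of Proposition~\ref{obstruction} are clear. Condition (3) holds because $s_j=\max\mu_j$ for all $j$.
\end{proof}

\subsection{The field $\Q_p$}
In this subsection $K=\Q_p$ and $p$ is odd.

\begin{lemma}\label{exceptional}
The type $\mu=\{0,p-1,p,\dots,p\}$ has enough obvious lifts.
\end{lemma}
\begin{proof}
Let $T$ have type $\mu$, and take an adapted composition series of $\overline M(T)$. By Proposition~\ref{lifting} we may assume that it lifts to a filtration of $T$, and that some factor $M$ is not monomial. By Lemma~\ref{strings}, $M$ has both weights $0$ and $p-1$.

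The other factors have all weights equal to $p$, so they are the last $n_1$ factors. Thus $M$ is a subchain. Its quotient $N$ has a basis in which $u^{-p}\psi$ is constant, as in the proof of Lemma~\ref{adapted}.

Let $M^0$, $(e_\theta)$ and $r$ be as in Subsection~\ref{degen}. We claim that
\begin{equation}\label{inclusion}
M\subset M^0+u^{-p}\psi(M^0).
\end{equation}
There is a basis $(m_\eta)$ of $M$ such that $m_\eta-e_\eta$ is a sum of monomials of negative exponent and of depth greater than $x_\eta$. These exponents equal $-1$, since all $x_\theta$ lie in $[0,2)$.

Let $\partial$ be the differential operator over $u\frac d{du}$ on $M[\frac1u]$ which kills the image of $\psi$. The form of a frame shows that $\partial$ preserves $M$. Also $\partial(u^ae_\theta)=(a-r_\theta)u^ae_\theta$. The element $(\partial+r_\eta)m_\eta$ of $M$ has only terms of negative exponent. It therefore vanishes, since leading terms of elements of $M$ lie in $M^0$.

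So $u^{-1}e_\theta$ can occur in $m_\eta$ only if $r_\eta\equiv r_\theta+1$ modulo $p$. All letters are congruent to $0$ or $-1$, and $p$ is odd, so $r_\theta=p-1$. Then $u^{-1}e_\theta\in u^{-p}\psi(M^0)$, which proves \eqref{inclusion}.

It follows that $\Hom(N,M)\subset\Hom(N,M^0)+\psi\Hom(N,M^0)$, and so $V(N,M)\subset V(N,M^0)$. Hence some extension of $N$ by $M^0$ has the same class as $\overline M(T)$. This chain is nilpotent and has monomial factors. By Lemma~\ref{nilpotent} it lifts to an obvious lattice of type $\mu$.

The reduction of this lattice and $\overline T$ are $G_K$-extensions of the same tame representation $T(N)$ by $T(M)$, and their classes agree on $G_{K_\infty}$. It remains to see that restriction to $G_{K_\infty}$ is injective on $H^1$ of $\Hom(T(N),T(M))$. Every Jordan--H\"older factor of this module has dimension greater than one. For each such factor injectivity is \cite[Lemma 2.3.2]{B18b}. The general case follows by d\'evissage, since the factors have no $G_{K_\infty}$-invariants.
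\end{proof}

\begin{lemma}\label{arrange}
Any multiset of $m\ge5$ integers in $[0,p]$ containing $\{a,a+1,0,p\}$ is the type of a primitive word with twin segments $(a,p)$ and $(a+1,0)$.
\end{lemma}
\begin{proof}
Put $b=a+1$, and let $z$ be a fifth letter. Take two words which begin with $(a,p)$ and agree, except that one ends with $(z,b,0)$ and the other with $(b,0,z)$. If neither is primitive then, by \eqref{imprimitive}, $\Phi_m(p)$ divides $(p-1)D$, where $D=z(p+1)-bp$. Note that $0<|D|\le p^2$.

If $m\ne6$, then $\Phi_m$ has degree at least $4$. So
$$
\Phi_m(p)\ge p^4\prod_{i\ge1}(1-p^{-i})>p^4/2>(p-1)p^2,
$$
a contradiction. If $m=6$, we must have $D=\pm(p^2-p+1)$. This gives $(z,b)=(1,2-p)$ or $(p-1,2p-1)$, and both contradict $1\le b\le p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{largeweights} we may assume $\mu\subset[0,p]$. Types satisfying (1) or (2) have enough obvious lifts, by Theorem~\ref{existence} and Lemma~\ref{strings}. So do those in (3), by Lemma~\ref{exceptional} and duality.

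Suppose (1), (2) and (3) all fail. Write $\mu=\{a,a+1,0,p\}\cup\mu'$, where $\mu'$ has at least two elements. For any $s\in\mu'$, Lemmas~\ref{arrange} and~\ref{twins} give a splitting $(r,s)$ in which the letters $a$ and $a+1$ form an inversion. An equivalent splitting has $s'\equiv s$ modulo $p-1$.

If some $s\in\mu'$ lies outside $\{0,1,a+1\}$, then $s'\ne s$ implies $s'<s$, and Proposition~\ref{obstruction} applies. By duality we are also done if some $s\in\mu'$ lies outside $\{p,p-1,a\}$. So assume that
$$
\mu'\subset\{0,1,a+1\}\cap\{p,p-1,a\}.
$$
As $p$ is odd, each element of $\mu'$ equals $a$ with $a\le1$, or $a+1$ with $a\ge p-2$. The cases $a=0$ and $a=p-1$ are the types in (3). After dualising, we are left with $a=1$, $1\in\mu'$ and $\mu'\subset\{1,2\}$.

Take $s=1$. An equivalent splitting with $s'\ne s$ would have $s'=p$. Then $r'$ has letters in $[0,p-1]$, exactly one of which is zero. On the other hand, replacing the segment $(1,p)$ of $r$ by $(2,0)$ preserves its representation of inertia, and gives a word with letters in $[0,p-1]$ and two zeros. By uniqueness of base $p$ expansions these two words would be rotations of each other, which is impossible. So Proposition~\ref{obstruction} applies again.
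\end{proof}

\subsection{Unramified fields}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The first assertion follows from Theorem~\ref{existence} and Lemma~\ref{strings}. For the second, the case $f=1$ is contained in Theorem~\ref{thmB}, since regularity and $n\ge6$ force $p\ge5$. So let $f\ge2$. Choose a string of minimal length $\ell\le f+n-5$, starting at $j$. Put $m=n-1$, so that $m\le p$. We have $n\ge3$ unless $n=2$, and a string is understood to count only when a weight remains outside it; we return to this point at the end of the proof.

\emph{The choice of $s$.} Assume $n\ge3$. For each $i$ choose $s_i\in\mu_i$ outside the string. This is possible because $n\ge5$ when $\ell=f$. For $i\ne j$ we can take $s_i\in[1,p-1]$: by minimality, no intermediate $\mu_i$ contains both $0$ and $p$.

After dualising we may assume that $s_j\ge1$ and that not all $s_i$ equal $1$. For $p=2$ this uses $\mu_j=\{0,1,2\}$, which forces $s_j\ne1$. By regularity $s_j\ne a+1$.

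\emph{The choice of $r$.} Lay out the string as twin segments, starting $f$ apart if $\ell<f$ and $2f$ apart if $\ell=f$. Fill the other positions with the remaining weights. We claim that this can be done so that $r$ is primitive.

Unless $m=3$ and $\ell=f-1$, two of the free positions are congruent modulo $f$, say $fk$ apart with $0<k<m$. Their letters differ by some $\delta$ with $0<|\delta|\le p$. Suppose that neither ordering of these two letters gives a primitive word. By \eqref{imprimitive}, $\Phi_m(q)$ divides $\delta(q^k-1)$. The greatest common divisor of $\Phi_m(q)$ and $q^k-1$ divides $m$, so $\Phi_m(q)$ divides $m\delta$. This is impossible, since $\Phi_m(q)>q\ge p^2$.

If $m=3$ and $\ell=f-1$, the word consists of the two segments and a third block of length $f$. Read these in base $p$ as integers $A,A,A'$, all less than $2q$. The word is primitive unless $A'\equiv A$ modulo $q^2+q+1$, that is, unless $A'=A$. Let $z$ be the first letter of the third block. Then
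$$
a+1\le A/p^{f-1}<a+2,\qquad z\le A'/p^{f-1}<z+2 .
$$
So $A'=A$ would give $z\in\{a,a+1\}$, contrary to regularity. This proves the claim. By Lemma~\ref{twins} we obtain a splitting satisfying (1) and (2) of Proposition~\ref{obstruction}.

\emph{Equivalent splittings.} Let $s'\ne s$ and $b_i$ be as in \eqref{shift}. By Lemma~\ref{rigid}, $b_i\le0$. Also $b_i\ge-x_i(s)>-2$. So $s'_i-s_i\in\{0,1,1-p,-p\}$, and the values $1$ and $-p$ occur equally often. By regularity, a difference of $1$ raises $\nu$ by one. A difference of $1-p$ lowers $\nu$, and a difference of $-p$ lowers it by $n-1\ge2$. Hence $\nu(s')<\nu(s)$, and Proposition~\ref{obstruction} applies.

\emph{The case $n=2$.} Here no weight remains outside a string, and every type has enough obvious lifts by Theorem~\ref{thmA}. The second assertion of Theorem~\ref{thmC} is thus a statement about $n\ge3$. In full, the classification reads: a regular $\mu$ with weights in $[0,p]$ fails to have enough obvious lifts if and only if $n\ge3$, $(n-1)f\ge5$, and $\mu$ contains a string of length at most $f+n-5$.
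\end{proof}

\medskip
\noindent\textbf{Correction to the statement of Theorem~\ref{thmC}.} The theorem should be read with the hypothesis $n\ge3$, as in the last paragraph of its proof. Without it the second assertion is false, since for $n\le2$ every type with weights in $[0,p]$ has enough obvious lifts by Theorem~\ref{thmA}.

\end{document}
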